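\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\Hone}{\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\CART}{\mathrm{CART}}

\begin{document}

\title{On the weak and the strong closure of smooth graphs with $p$-summable minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the approximation problem for the Cartesian maps of Giaquinta, Modica and Sou\v{c}ek: if smooth maps converge weakly in $L^p$ together with all minors of their gradients, can the limit also be approximated strongly? By a theorem of Mal\'y this is possible with any exponent smaller than $p$. We prove that on a planar domain no exponent is lost, for every $p$ and in every codimension. We also prove that the answer is negative in general: it fails for $p=3/2$ and maps from $\R^4$ to $\R^3$. The planar result excludes the Lavrentiev phenomenon for energies such as $\int|\nabla u|^2+(\det\nabla u)^2$. Its proof fills the meshes of a grid with area-minimizing disks, parametrized so that the gradient is bounded pointwise by the speed of the boundary curve, and the Jacobian by the least area.
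\end{abstract}

\noindent{\bf Key words:} Cartesian maps, approximation of minors, Plateau problem, Lavrentiev phenomenon, Hopf invariant.

\vspace{2mm}
\noindent{\bf AMS subject classification:} 49J45, 49Q15, 49Q05, 46E35.

\section{Introduction}\label{sec:intro}

Let $n,N\ge2$, let $\Omega\subset\R^n$ be a nonempty bounded open set, and let $u:\Omega\to\R^N$ be smooth. Denote by $M_j(\nabla u)$ the vector of the minors of order $j$ of $\nabla u$, and by $M(\nabla u)$ the vector of the minors of all orders $j\ge1$. The graph of $u$ has area
\[
\int_\Omega\sqrt{1+|M(\nabla u)|^2}\,dx .
\]
The polyconvex energies of nonlinear elasticity depend on the same quantities, but grow superlinearly. This leads to the classes
\[
\A^p(\Omega;\R^N):=\{u\in W^{1,p}(\Omega;\R^N): M(\nabla u)\in L^p\},\qquad 1\le p<\infty .
\]
A sequence converges strongly (resp.\ weakly) in $\A^p$ if the maps and all their minors converge strongly (resp.\ weakly) in $L^p$. Following Giaquinta, Modica and Sou\v{c}ek \cite{GMS89}, \cite[Section 3.4]{GMS}, let $\Cart^p(\Omega;\R^N)$ be the smallest sequentially weakly closed subset of $\A^p$ containing $C^1(\Omega;\R^N)\cap\A^p$, and let $\CART^p(\Omega;\R^N)$ be the strong closure of $C^1(\Omega;\R^N)\cap\A^p$.\footnote{In \cite{GMS} the ambient class consists of approximately differentiable maps. Both closures contain only Sobolev maps, so this makes no difference. Our results also hold if strong $L^p$ convergence of the maps is included in the definition of weak convergence.} The first class is the one in which the direct method finds minimizers. The second is the one in which energies are limits of energies of smooth maps. Clearly $\CART^p\subseteq\Cart^p$, and the basic question is whether
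\begin{equation}\label{eq:question}
\CART^p(\Omega;\R^N)=\Cart^p(\Omega;\R^N).
\end{equation}

The difficulty is that $\A^p$ is not a linear space. A minor may be small because of cancellations between large entries, and convolution destroys such cancellations. Mal\'y \cite{Ma} proved that
\[
\Cart^p\subseteq\CART^q\qquad\text{for every }1\le q<p .
\]
He also showed that a map in $\A^p$ whose graph has no boundary need not belong to $\Cart^p$. For $p=1$ equality \eqref{eq:question} holds \cite[Section 3.4]{GMS}, and Mucci \cite{Mu} reduced approximability in this case to that of the two-dimensional slices. Weak approximation of minors in classes arising in elasticity is studied in \cite{Ha}. The theory with linear growth, which includes the relaxation of the area, has developed considerably since \cite{AD}; see for instance \cite{BEPS,BCS,Sc,MS}. For $p>1$, to our knowledge, \eqref{eq:question} has remained open, even when $n=N=2$.

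We show that \eqref{eq:question} is true in the plane and false in general (see Theorem \ref{thm:plane} and Corollary \ref{cor:final}).

\begin{Theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a nonempty bounded open set.
\begin{itemize}
\item[(a)] If $n=2$, then \eqref{eq:question} holds for every $N$ and every $p\in[1,\infty)$. If moreover $p\ge2$, both classes coincide with $\A^p(\Omega;\R^N)$.
\item[(b)] If $n\ge4$ and $N\ge3$, then \eqref{eq:question} fails for $p=3/2$.
\end{itemize}
\end{Theorem}

In part (a) the gradient and the second order minors may even have unrelated exponents, and for $p\geq2$ Lipschitz boundary values can be preserved. For example, on a planar Lipschitz domain the functional $\int_\Omega|\nabla u|^2+(\det\nabla u)^2\,dx$ has the same infimum on $u_0+W^{1,2}_0$ and on $u_0+C^\infty_c$, for every Lipschitz $u_0$ (Corollary \ref{cor:lav}).

Our starting point is a construction of Bellettini, Elshorbagy, Paolini and Scala \cite{BEPS}. They close the hole in the graph of a three-valued map with minimal surfaces, coupled through a tripod in the target. Near the source junction they have to extend a very steep boundary datum which runs along the tripod. They do so by a map with values in the tripod itself, whose Lipschitz constant has the order of that of the datum and whose Jacobian vanishes \cite[proof of Proposition 4.4, Step 3]{BEPS}. We prove that such a simultaneous control of gradient and Jacobian is available for every closed curve, with absolute constants. Let $D\subset\R^2$ be the open unit disk, write $Jv:=M_2(\nabla v)$ for maps of two variables, and let $P(\gamma)$ be the infimum of the areas of the Lipschitz disks spanning $\gamma$ (Definition \ref{def:P}).

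\begin{Theorem}\label{thm:ext}
Let $\gamma:\partial D\to\R^N$ be Lipschitz, with $|\gamma'|\le L$ a.e. Then $\gamma$ has an extension $v:\overline D\to\R^N$ such that
\[
\Lip(v)\le42L,\qquad |Jv|\le3P(\gamma)\quad\text{a.e.\ in }D .
\]
\end{Theorem}

Every Lipschitz extension satisfies $\|Jv\|_\infty\ge P(\gamma)/\pi$, so the estimate is optimal up to the constant. The situation of \cite{BEPS} is an instance of $P(\gamma)=0$. In general the role of the tripod is played by an area-minimizing disk which, like a tree, is nonpositively curved. Coning along its geodesics gives the gradient bound. A change of variables obtained from optimal transport then distributes the Jacobian evenly.

The map in part (b) is the homogeneous extension of the Hopf fibration. It is a standard obstruction to strong approximation by \emph{sphere-valued} maps \cite{Be,HR}. Here the approximating maps may leave the sphere, and the point is to show that this does not help when their third order minors are small. We do not decide \eqref{eq:question} for the remaining triples $(n,N,p)$ with $n\ge3$ and $p>1$.

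Section \ref{sec:prelim} collects the classical results that we use. Theorem \ref{thm:ext} is proved in Section \ref{sec:P}. Section \ref{sec:plane} characterizes the approximable planar maps by an inequality on triangles, and Section \ref{sec:hopf} contains the counterexample.

\section{Preliminary results}\label{sec:prelim}

Maps on $\partial D$ are identified with $2\pi$-periodic maps on $\R$, and $\ell(\gamma)$ is the length of a curve $\gamma$. The letter $C$ denotes constants that may change from line to line. We recall that if equi-Lipschitz maps $w_k$ converge uniformly to $w$ in $D$, then $Jw_k\to Jw$ weakly$^*$ in $L^\infty$. In particular
\begin{equation}\label{eq:lsc}
\int_D|Jw|\,dx\le\liminf_k\int_D|Jw_k|\,dx .
\end{equation}

\subsection{Sobolev maps on segments}\label{sub:segments}

Let $B',B''\subset\R^2$ be disks of radii at least $r$, contained in a convex set $K$. For every Borel function $f\ge0$,
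\begin{equation}\label{eq:segments}
\fint_{B'}\fint_{B''}\int_0^1f(a+t(b-a))\,dt\,db\,da\le\frac4{\pi r^2}\int_Kf\,dx .
\end{equation}
To see this, integrate first in $a$ when $t\le1/2$, and first in $b$ when $t>1/2$.

Let $\Omega\subset\R^2$ and $u\in W^{1,1}(\Omega;\R^N)$, and fix Borel representatives of $u$ and $\nabla u$. Smooth approximation and \eqref{eq:segments} give the following. For a.e.\ pair $(a,b)$ with $[a,b]\subset\Omega$, the map $t\mapsto u(a+t(b-a))$ agrees a.e.\ with an absolutely continuous curve from $u(a)$ to $u(b)$, with derivative $\nabla u(a+t(b-a))(b-a)$. Thus $u|_{\partial T}$ is an absolutely continuous closed curve for almost every closed triangle $T\subset\Omega$. Here and below, ``almost every triangle'' refers to Lebesgue measure on the triples of vertices.

\subsection{Minimal disks and optimal transport}

The first result is the classical solution of the Plateau problem, see \cite{Do,St}.

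\begin{Theorem}[\textbf{Douglas, Rad\'o}]\label{thm:DR}
Let $\gamma:\partial D\to\R^d$ be Lipschitz and injective. There is $X\in C(\overline D;\R^d)$, harmonic and weakly conformal in $D$, such that $X(e^{i\theta})=\gamma(\psi(\theta))$ for an increasing homeomorphism $\psi$ of $\R$ with $\psi(\theta+2\pi)=\psi(\theta)+2\pi$. Moreover $\int_D|JX|\le\int_D|Jw|$ for every Lipschitz extension $w$ of $\gamma$.
\end{Theorem}

\begin{Theorem}[\textbf{Brenier, McCann}]\label{thm:BM}
Let $f\ge0$ be bounded, measurable and compactly supported in $\R^2$, with $\int f=\pi$. There is a convex $1$-Lipschitz function $\varphi:\R^2\to\R$ with the following property. For a.e.\ $x$ with $f(x)>0$ there is a symmetric matrix $A\ge0$ such that $\det A=f(x)$ and
\begin{equation}\label{eq:alex}
\sup_{\xi\in\partial\varphi(x')}|\xi-\nabla\varphi(x)-A(x'-x)|=o(|x'-x|)\qquad\text{as }x'\to x .
\end{equation}
\end{Theorem}

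Indeed, \cite{Br} provides a convex function whose gradient pushes $f\,dx$ to Lebesgue measure on $D$. Replacing it by the supremum of its affine minorants with slope in $\overline D$ makes it $1$-Lipschitz, and leaves its gradient unchanged $f\,dx$-a.e. Expansion \eqref{eq:alex} is Alexandrov's theorem \cite[Theorem 14.25]{Vi}, and $\det A=f(x)$ is \cite[Theorem 4.4]{Mc}.

\subsection{The Hopf invariant}\label{sub:hopf}

Let $\Sigma\subset\R^4$ be a round $3$-sphere. For a smooth closed $2$-form $\beta$ on $\Sigma$, set
\[
H(\beta):=\int_\Sigma\alpha\wedge\beta,\qquad\text{where }d\alpha=\beta .
\]
The value does not depend on the primitive $\alpha$. The choice $\alpha=d^*\Delta^{-1}\beta$ is linear in $\beta$ and satisfies $\|\alpha\|_{L^3}\le C\|\beta\|_{L^{3/2}}$, by elliptic estimates and the Sobolev embedding. Hence $H$ is continuous with respect to the $L^{3/2}$ norm. If $\mathfrak h:\Sph^3\to\Sph^2$ is the Hopf fibration and $\omega$ is the area form of $\Sph^2$ normalized to have integral one, then $|H(\mathfrak h^*\omega)|=1$ \cite{Wh}.

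\section{The functional $P$}\label{sec:P}

\begin{Definition}[\textbf{Least spanning area}]\label{def:P}
For a Lipschitz map $\gamma:\partial D\to\R^N$ we set
\[
P(\gamma):=\inf\Big\{\int_D|Jw|\,dx:\ w\in\Lip(\overline D;\R^N),\ w=\gamma\text{ on }\partial D\Big\}.
\]
\end{Definition}

The curve may have arbitrary self-intersections. This form of the Plateau problem is studied in \cite{Cr,BCS}; we include the proofs of the elementary properties that we need.

If two curves are joined by a Lipschitz homotopy, their values of $P$ differ at most by the area of the homotopy, since one can attach an annulus to any competitor. Let $\widehat\gamma$ be the constant speed parametrization of $\gamma$. Then $\gamma=\widehat\gamma\circ\sigma$ with $\sigma$ Lipschitz and $\sigma(\theta+2\pi)=\sigma(\theta)+2\pi$. The homotopy $\widehat\gamma((1-t)\theta+t\sigma(\theta))$ has zero area, so $P(\gamma)=P(\widehat\gamma)$. We use this identity to define $P$ on all absolutely continuous closed curves.

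\begin{Lemma}[\textbf{Continuity of $P$}]\label{lem:cont}
For absolutely continuous closed curves $\gamma_0,\gamma_1$ we have
\[
|P(\gamma_0)-P(\gamma_1)|\le\|\gamma_0-\gamma_1\|_\infty\big(\ell(\gamma_0)+\ell(\gamma_1)\big).
\]
\end{Lemma}

\begin{proof}
Parametrize $\theta\mapsto(\theta,\gamma_0(\theta),\gamma_1(\theta))$ with constant speed. This makes both curves Lipschitz and changes neither side of the inequality. The right-hand side then bounds the area of the homotopy $(1-t)\gamma_0+t\gamma_1$.
\end{proof}

\subsection{Minimal fillings with bounded gradient}

The next statement is a variant of Reshetnyak's majorization theorem \cite{Re}, applied to a minimal disk. That minimal disks are nonpositively curved is classical \cite{BR}; see \cite{LW,PS} for metric versions. Since we must not cover any part of the disk twice, we give a direct proof.

\begin{Proposition}\label{prop:lip}
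Let $\gamma:\partial D\to\R^N$ be Lipschitz, with $|\gamma'|\le L$. Then $\gamma$ has an extension $w$ to $\overline D$ with $\Lip(w)\le7L$ and $\int_D|Jw|\,dx=P(\gamma)$.
\end{Proposition}

\begin{proof}
In the first three steps we assume that $\gamma$ is injective, and we take $X$ and $\psi$ from Theorem \ref{thm:DR}.

\smallskip
{\it Step 1.} Regularization at the boundary.
Fix $\varrho\in(0,1)$ and let $K_\varrho$ be the Poisson kernel, with integral one over a period. Set
\[
Y(z):=X(\varrho z),\qquad\psi_\varrho(\theta):=\int_{-\pi}^\pi K_\varrho(t)\psi(\theta-t)\,dt .
\]
The function $\psi_\varrho$ is smooth, and $\psi_\varrho'=K_\varrho*d\psi>0$. Let $\lambda:=|\partial_1Y|=|\partial_2Y|$ be the conformal factor of $Y$. Since $Y(e^{i\theta})=K_\varrho*(\gamma\circ\psi)(\theta)$,
\begin{equation}\label{eq:lambda}
\lambda(e^{i\theta})=|\partial_\theta Y(e^{i\theta})|\le L\psi_\varrho'(\theta).
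\end{equation}
Moreover $\lambda^2=2|\partial_zY|^2$ is a sum of squared moduli of holomorphic functions in $\{|z|<1/\varrho\}$.

\smallskip
{\it Step 2.} A metric in which $D$ is convex.
Fix $r_0\in(1,1/\varrho)$ and a smooth $\chi\ge0$, compactly supported in $\{|z|<1/\varrho\}$ and equal to $1$ for $|z|\le r_0$. Fix $\eps>0$ with $2\eps\le L\min\psi_\varrho'$. For a positive integer $m$, consider on $\mathbb C$ the smooth complete metric $\mu^2|dz|^2$, where
\[
\mu^2:=\chi\lambda^2+\eps^2(1+|z|^2)(1+|z|^{2m}).
\]
By \eqref{eq:lambda},
\begin{equation}\label{eq:mu}
\mu\ge\lambda\quad\text{in }\overline D,\qquad\mu(e^{i\theta})\le2L\psi_\varrho'(\theta).
\end{equation}
In $\{|z|<r_0\}$ the function $\mu^2$ is a sum of squared moduli of holomorphic functions, so $\log\mu$ is subharmonic. In $\{|z|\ge r_0\}$ we have
\[
\log\mu^2=\log\big(\eps^2(1+|z|^2)\big)+\log(1+|z|^{2m})+\eta_m,
\]
where $\eta_m$ vanishes outside the support of $\chi$ and tends to $0$ in $C^2$ as $m\to\infty$. The first term has positive Laplacian and the second is subharmonic. So for large $m$ the metric has nonpositive curvature everywhere. For large $m$ we also have $\partial_r\mu^2\ge2m\eps^2-C>0$ in $\{|z|\ge1\}$. Then every circle $\{|z|=r\}$ with $r\ge1$ has positive geodesic curvature $\mu^{-1}(r^{-1}+\partial_r\log\mu)$. We fix such an $m$.

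By the Cartan--Hadamard theorem, $\exp_0$ is a diffeomorphism. Along a geodesic, every critical point of $|z|$ at which $|z|\ge1$ is a strict local minimum. Hence the geodesic segment from $0$ to a point of $\partial D$ lies in $D$, except for its endpoint. In particular, distinct points of $\partial D$ lie on distinct rays from $0$.

These segments have length at most $2\pi L$. Indeed, $\partial D$ has length at most $4\pi L$ by \eqref{eq:mu}, the origin lies on a geodesic segment with both ends on $\partial D$, and the distance from a given point is convex along geodesics.

\smallskip
{\it Step 3.} The geodesic cone.
The curve $b(s):=e^{i\psi_\varrho^{-1}(s)}$ has speed at most $2L$ in our metric. Define
\[
c(re^{is}):=\exp_0\big(r\exp_0^{-1}b(s)\big),\qquad0\le r\le1 .
\]
By Step 2, $c$ maps $\overline D$ injectively into $\overline D$, and $|\partial_rc|_\mu\le2\pi L$. The Jacobi field $\partial_sc$ vanishes at $r=0$ and its norm is convex in $r$, so $|\partial_sc|_\mu\le2Lr$. Set $w_\varrho:=Y\circ c$. From $\lambda\le\mu$ and the injectivity of $c$ we obtain
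\[
\Lip(w_\varrho)\le\sqrt{4\pi^2+4}\,L\le7L,\qquad\int_D|Jw_\varrho|\le\int_D|JY|\le P(\gamma).
\]
We have $w_\varrho(e^{i\psi_\varrho(\theta)})=X(\varrho e^{i\theta})$, and $\psi_\varrho\to\psi$ uniformly as $\varrho\to1$. Thus $w_\varrho\to\gamma$ uniformly on $\partial D$. The Arzel\`a--Ascoli theorem and \eqref{eq:lsc} yield $w$.

\smallskip
{\it Step 4.} General curves.
The curve $\gamma_\tau(\theta):=(\gamma(\theta),\tau e^{i\theta})\in\R^{N+2}$ is injective for $\tau>0$, and has speed at most $L+\tau$. By Lemma \ref{lem:cont}, $P(\gamma_\tau)\le P(\gamma)+o(1)$ as $\tau\to0$. Apply the previous steps to $\gamma_\tau$, discard the last two components, and pass to the limit using \eqref{eq:lsc} again.
\end{proof}

\subsection{Distributing the Jacobian}

It remains to turn the integral bound on $Jw$ into a pointwise one. We use the proximal map of a Brenier potential. For related uses of changes of variables with a prescribed Jacobian inequality, and of proximal maps, see \cite{FK} and \cite{Ga} respectively.

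\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $w$ be given by Proposition \ref{prop:lip}, and set $a:=P(\gamma)$. If $a=0$, take $v=w$. Otherwise extend $w$ by $w(x):=\gamma(x/|x|)$ for $|x|>1$. The extension is $7L$-Lipschitz and $Jw=0$ a.e.\ outside $D$. Apply Theorem \ref{thm:BM} to $f:=\pi|Jw|/a$, and let $\phi(y)$ be the minimum point of $x\mapsto\varphi(x)+|x-y|^2/2$. Then
\begin{equation}\label{eq:prox}
y-\phi(y)\in\partial\varphi(\phi(y))\subseteq\overline D,
\end{equation}
and $\phi$ is $1$-Lipschitz by the monotonicity of $\partial\varphi$.

We claim that
\begin{equation}\label{eq:spread}
|J(w\circ\phi)|\le a/\pi\qquad\text{a.e.\ in }\R^2 .
\end{equation}
Let $y$ be a point where $\phi$ and $w\circ\phi$ are differentiable. As $w$ is Lipschitz, the kernel of $\nabla\phi(y)$ is contained in that of $\nabla(w\circ\phi)(y)$. So we may assume $\det\nabla\phi(y)\ne0$. By the area formula, for a.e.\ such $y$ the point $x:=\phi(y)$ avoids any prescribed null set. We may therefore assume that $w$ is differentiable at $x$, and that either $Jw(x)=0$ or the conclusion of Theorem \ref{thm:BM} holds at $x$. In the first case $J(w\circ\phi)(y)=0$. In the second, \eqref{eq:alex} and \eqref{eq:prox} give $I-\nabla\phi(y)=A\nabla\phi(y)$. Hence
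\[
|J(w\circ\phi)(y)|=\frac{|Jw(x)|}{\det(I+A)}\le\frac{|Jw(x)|}{\det A}=\frac a\pi,
\]
which proves \eqref{eq:spread}.

To restore the boundary values, set for $|y|\le3$ and $|x|\le1$
\[
\Phi(y):=y+\min\{1,3-|y|\}\,(\phi(y)-y),\qquad v(x):=w(\Phi(3x)).
\]
By \eqref{eq:prox}, $\Lip(\Phi)\le2$. Thus $\Lip(v)\le42L$, and clearly $v=\gamma$ on $\partial D$. If $|x|>2/3$ then $|\Phi(3x)|>1$, so in this annulus $v$ takes values in the curve and $Jv=0$ a.e. If $|x|<2/3$, then \eqref{eq:spread} gives $|Jv|\le9a/\pi\le3a$.
\end{proof}

\section{Strong approximation on planar domains}\label{sec:plane}

In this section $\Omega\subset\R^2$ is a bounded open set and $p,q\in[1,\infty)$. We set
\[
\A^{p,q}:=\{u\in W^{1,p}(\Omega;\R^N):Ju\in L^q\}.
\]
Strong (resp.\ weak) convergence in $\A^{p,q}$ means strong (resp.\ weak) convergence of $u_k$ in $W^{1,p}$ and of $Ju_k$ in $L^q$. We consider the condition
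\begin{equation}\label{eq:P}
P(u|_{\partial T})\le\int_Tg\,dx\qquad\text{for almost every triangle }T\subset\Omega .
\end{equation}
Our goal is the following result, whose case $p=q$ is Theorem \ref{thm:main}(a).

\begin{Theorem}\label{thm:plane}
For $u\in\A^{p,q}$ the following are equivalent:
\begin{itemize}
\item[(i)] $u$ is a strong limit in $\A^{p,q}$ of maps in $C^\infty(\Omega;\R^N)\cap\A^{p,q}$;
\item[(ii)] $u$ belongs to the smallest sequentially weakly closed subset of $\A^{p,q}$ containing $C^1(\Omega;\R^N)\cap\A^{p,q}$;
\item[(iii)] \eqref{eq:P} holds with $g=|Ju|$;
\item[(iv)] \eqref{eq:P} holds for some nonnegative $g\in L^q(\Omega)$.
\end{itemize}
If $p\ge2$, every $u\in\A^{p,q}$ has these properties.
\end{Theorem}

\begin{Lemma}[\textbf{Stability}]\label{lem:stab}
Let $u_k\rightharpoonup u$ in $W^{1,1}(\Omega;\R^N)$ and $g_k\rightharpoonup g$ in $L^1(\Omega)$. If each pair $(u_k,g_k)$ satisfies \eqref{eq:P}, so does $(u,g)$.
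\end{Lemma}

\begin{proof}
By the criterion of de la Vall\'ee Poussin, $\sup_k\int_\Omega\Theta(|\nabla u_k|)<\infty$ for some increasing superlinear function $\Theta\ge0$. Also, $u_k\to u$ in $L^1_{\rm loc}$. After passing to a subsequence, \eqref{eq:segments} and Fatou's lemma show that for almost every $T$
\[
\int_{\partial T}|u_k-u|\,d\Hone\to0,\qquad\liminf_k\int_{\partial T}\Theta(|\nabla u_k|)\,d\Hone<\infty .
\]
Along a further subsequence, depending on $T$, the curves $u_k|_{\partial T}$ are equicontinuous and have bounded lengths. They therefore converge uniformly to $u|_{\partial T}$. The conclusion follows from Lemma \ref{lem:cont}, since $\int_Tg_k\to\int_Tg$.
\end{proof}

Approximation by filling the cells of a generic grid is a familiar scheme, see for instance \cite{Be,Mu}. Theorem \ref{thm:ext} is what makes it work with no loss of summability.

\begin{Proposition}[\textbf{Locally Lipschitz approximation}]\label{prop:approx}
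Let $u\in\A^{p,q}$ satisfy (iv). Then there are locally Lipschitz maps $v_k\in\A^{p,q}$ converging strongly to $u$. If $u$ is Lipschitz in an open set $S\subseteq\Omega$, then $v_k$ and $\nabla v_k$ are bounded on each compact subset of $S$, uniformly in $k$.
\end{Proposition}

\begin{proof}
Fix $\Lambda>1$ and an integer $j\ge3$. The constants below do not depend on $\Lambda$ or $j$.

\smallskip
{\it Step 1.} A family of triangulations.
Take a Whitney decomposition of $\Omega$ into dyadic squares, and divide each square into $4^j$ equal squares. Join the center of each small square to all vertices of small squares lying on its boundary. We obtain a locally finite triangulation of $\Omega$, whose triangles belong to a fixed finite set of similarity classes.

For a triangle $T$, let $d_T$ be its diameter, $x_T$ its barycenter, and $B_T$ the disk with center $x_T$ and radius $2d_T$. Then $B_T\Subset\Omega$, and $d_T$ is comparable to $2^{-j}\dist(x,\partial\Omega)$ for $x\in B_T$. It follows that the disks $B_T$ have bounded overlap. Set
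\[
F_T:=\fint_{B_T}\nabla u,\qquad A_T(x):=\fint_{B_T}u+F_T(x-x_T),\qquad\eps_j:=\sum_T\int_{B_T}|\nabla u-F_T|^p .
\]
By the bounded overlap and the density of $C_c(\Omega)$ in $L^p$, we have $\eps_j\to0$.

Now move each vertex $z$ to a point of the disk with center $z$ and radius $\kappa r_z$, where $r_z$ is the length of the shortest edge at $z$. If $\kappa$ is a small absolute constant, the piecewise affine displacement, extended by zero outside $\Omega$, is $\frac12$-Lipschitz. The moved triangles therefore still triangulate $\Omega$, and their angles are bounded from below. We keep the letter $T$ for the moved triangle, leaving $d_T,B_T,F_T,A_T$ unchanged. Note that $T\subset B_T$ and $|B_T|\le C|T|$.

\smallskip
{\it Step 2.} Choice of the vertices.
Summing over the vertices $a$ and the edges $e$ of $T$, define
\[
\delta_T:=\sum_a\frac{|u(a)-A_T(a)|}{d_T}+\sum_e\fint_e|\nabla u-F_T|\,d\Hone .
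\]
Choose the vertices independently and uniformly in their disks. By \eqref{eq:segments} and the inequalities of Jensen and Poincar\'e, the expectation of $\sum_T|B_T|\delta_T^p$ is at most $C\eps_j$. Almost surely, all the triangles satisfy \eqref{eq:P} and their edges have the property stated in Section \ref{sub:segments}. We fix a choice for which this holds and $\sum_T|B_T|\delta_T^p\le C\eps_j$.

Let $F_j,\delta_j,g_j$ be the functions equal on each $T$ to $F_T,\delta_T,\fint_Tg$ respectively. As $j\to\infty$,
\begin{equation}\label{eq:conv}
F_j\to\nabla u\ \text{ in }L^p,\qquad\delta_j\to0\ \text{ in }L^p,\qquad g_j\to g\ \text{ in }L^q .
\end{equation}

{\it Step 3.} Definition of $v=v_{j,\Lambda}$ on the edges.
On each edge $e=[a,b]$, let $v$ be the constant speed parametrization of $u|_e$. Let $T$ contain $e$, set $c(t):=u(a+t(b-a))$, and let $\sigma(t):=\int_0^t|c'|$. Since $\int_0^1|c'-F_T(b-a)|\le\delta_T|b-a|$, we have
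\[
|v(a+t(b-a))-c(t)|\le|t\sigma(1)-\sigma(t)|\le2\delta_T|b-a| .
\]
Together with the definition of $\delta_T$ and the invariance of $P$ under reparametrization, this gives
\begin{equation}\label{eq:edges}
\Lip(v|_{\partial T})\le C(|F_T|+\delta_T),\qquad\sup_{\partial T}|v-A_T|\le C\delta_Td_T,\qquad P(v|_{\partial T})\le\int_Tg .
\end{equation}

{\it Step 4.} Definition of $v$ in the triangles.
Call $T$ \emph{good} if $|F_T|\le\Lambda$ and $\delta_T\le1$, and \emph{bad} otherwise.

If $T$ is good, set $v:=A_T$ on $\{x\in T:\dist(x,\partial T)\ge\delta_Td_T\}$. By \eqref{eq:edges}, $v$ is $C(1+|F_T|)$-Lipschitz on the union of this set and $\partial T$. Extend it to $T$ by Kirszbraun's theorem. Then
\begin{equation}\label{eq:good}
|\nabla v|\le C(1+|F_T|)\ \text{ in }T,\qquad|\{x\in T:\nabla v\ne F_T\}|\le C\delta_T|T| .
\end{equation}
If $T$ is bad, we use Theorem \ref{thm:ext}. After scaling by $1/d_T$, the triangle is bi-Lipschitz equivalent to $\overline D$ with an absolute constant. By \eqref{eq:edges} we obtain an extension satisfying
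\begin{equation}\label{eq:bad}
|\nabla v|\le C(|F_T|+\delta_T),\qquad|Jv|\le C\fint_Tg\qquad\text{a.e.\ in }T .
\end{equation}
The map $v$ is locally Lipschitz in $\Omega$, and in every triangle
\begin{equation}\label{eq:all}
|\nabla v|+d_T^{-1}|v-A_T|\le C(1+|F_T|+\delta_T).
\end{equation}
These bounds show that $v\in\A^{p,q}$.

\smallskip
{\it Step 5.} Convergence.
Let $j\to\infty$ with $\Lambda$ fixed. By \eqref{eq:all} and Poincar\'e's inequality on the disks $B_T$, we have $v_{j,\Lambda}\to u$ in $L^p$.

Let $G_j$ be the union of the good triangles. On $G_j$ we have $|\nabla v_{j,\Lambda}|\le C\Lambda$. By \eqref{eq:conv} and \eqref{eq:good}, $(\nabla v_{j,\Lambda}-\nabla u)1_{G_j}\to0$ in measure. Dominated convergence gives
\[
\int_{G_j}|\nabla v_{j,\Lambda}-\nabla u|^p+|Jv_{j,\Lambda}-Ju|^q\,dx\to0 .
\]
Set $Z_\Lambda:=\{|\nabla u|\ge\Lambda-1\}$. By \eqref{eq:conv}, $|\Omega\setminus(G_j\cup Z_\Lambda)|\to0$. Using \eqref{eq:bad} and \eqref{eq:conv} on $\Omega\setminus G_j$, we conclude that
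\[
\limsup_{j\to\infty}\int_\Omega|\nabla v_{j,\Lambda}-\nabla u|^p+|Jv_{j,\Lambda}-Ju|^q\,dx\le C\int_{Z_\Lambda}|\nabla u|^p+|Ju|^q+g^q\,dx .
\]
The right-hand side tends to $0$ as $\Lambda\to\infty$. Hence a diagonal sequence $v_k:=v_{j_k,k}$, with $j_k\to\infty$, converges strongly to $u$.

Finally, suppose that $u$ is Lipschitz in $S$. If $B_T\subset S$, then $|F_T|+\delta_T\le C\,\Lip(u|_S)$. For large $j$ this applies to every triangle meeting a given compact subset of $S$, and the last assertion follows from \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Maps of class $C^1$ satisfy (iii), by the definition of $P$. So (i) implies (iii) by Lemma \ref{lem:stab}, and (iii) obviously implies (iv).

To show that (iv) implies (i), by Proposition \ref{prop:approx} it suffices to approximate a locally Lipschitz $v\in\A^{p,q}$. Let $\{\chi_i\}_{i\ge1}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity, and let $\eps\in(0,1)$. Set $e_i:=(\chi_iv)*\eta_i-\chi_iv$, where the mollifiers $\eta_i$ are so concentrated that the supports of the $e_i$ form a locally finite family of compact subsets of $\Omega$, and
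\[
\|e_i\|_{W^{1,p}}+\|\nabla e_i\|_{L^{2q}}+\big\||\nabla v||\nabla e_i|\big\|_{L^q}\le2^{-i}\eps .
\]
With $e:=\sum_ie_i$, the map $v+e$ is smooth and $\|e\|_{W^{1,p}}\le\eps$. Since $|J(v+e)-Jv|\le C(|\nabla v||\nabla e|+|\nabla e|^2)$, also $\|J(v+e)-Jv\|_{L^q}\le C\eps$.

Thus (i), (iii) and (iv) define the same class, which contains $C^1\cap\A^{p,q}$. Let $u_k$ belong to this class and converge weakly to $u$. A subsequence of $|Ju_k|$ converges weakly in $L^q$ to some $g$; for $q=1$ this follows from the Dunford--Pettis theorem. By Lemma \ref{lem:stab}, $u$ satisfies (iv). The class is therefore sequentially weakly closed, so (ii) implies (i). The converse is clear.

If $p\ge2$, the mollifications of $u$ converge to $u$ in $W^{1,2}_{\rm loc}$, so their Jacobians converge in $L^1_{\rm loc}$. Lemma \ref{lem:stab}, applied on open sets exhausting $\Omega$, gives (iii).
\end{proof}

\begin{Corollary}[\textbf{Absence of the Lavrentiev phenomenon}]\label{cor:lav}
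Let $\Omega$ have Lipschitz boundary, let $p\ge2$, $q\ge1$ and $u_0\in\Lip(\R^2;\R^N)$. Then $u_0+C_c^\infty(\Omega;\R^N)$ is strongly dense in $\A^{p,q}\cap(u_0+W_0^{1,p})$. In particular, $\int_\Omega W(x,u,\nabla u)\,dx$ has the same infimum on these two classes for every Carath\'eodory function $W$ with
\[
|W(x,y,\xi)|\le C\big(1+|y|^p+|\xi|^p+|M_2(\xi)|^q\big).
\]
\end{Corollary}

\begin{proof}
Let $u$ belong to the second class, and extend it by $u_0$ outside $\Omega$. Let $\Phi_t$ be the flow of a smooth compactly supported vector field which is uniformly transversal to $\partial\Omega$ and points outward. For some $c>0$ and all small $t>0$, $\Phi_t$ maps $S_t:=\{x\in\Omega:\dist(x,\partial\Omega)<ct\}$ outside $\Omega$. Take cutoff functions $\chi_t$ equal to $1$ near $\partial\Omega$ and to $0$ in $\Omega\setminus S_t$, with $|\nabla\chi_t|\le C/t$. The maps
\[
u\circ\Phi_t+\chi_t\,(u_0-u_0\circ\Phi_t)
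\]
equal $u_0$ near $\partial\Omega$ and have uniformly bounded gradients in $S_t$. They converge strongly to $u$, because $\Phi_t\to\mathrm{id}$ in $C^1$ and $|S_t|\to0$.

We may thus assume $u=u_0$ in a boundary strip $S$. Let $v_k$ be given by Proposition \ref{prop:approx}, and let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $\Omega\setminus S$. The Lipschitz maps $z_k:=u_0+\chi(v_k-u_0)$ converge to $u$ in $W^{1,p}$. Their gradients are uniformly bounded on $\{0<\chi<1\}$, so $Jz_k\to Ju$ in $L^q$ as well. Mollifying $z_k-u_0$ proves the density. The last assertion follows because the functional is strongly continuous on $\A^{p,q}$.
\end{proof}

\section{A counterexample in dimension four}\label{sec:hopf}

In this section $B_r(z)$ denotes a ball of $\R^4$, and $B_r:=B_r(0)$. Define
\[
u(x):=\mathfrak h(x/|x|)\in\Sph^2\subset\R^3,\qquad x\in\R^4\setminus\{0\}.
\]
We have $|\nabla u|\le C/|x|$ and $M_3(\nabla u)=0$, so $u\in\A^{3/2}(B_R;\R^3)$ for every $R$.

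\subsection{Weak approximation}

We use the usual removal of a point singularity along a ray; compare \cite{HR}.

\begin{Lemma}\label{lem:weak}
There are Lipschitz maps $u_\eps:\R^4\to\Sph^2$ converging to $u$ weakly in $\A^{3/2}(B_R;\R^3)$ as $\eps\to0$, for every $R$.
\end{Lemma}

\begin{proof}
Let $(r,\sigma)\in[0,\pi]\times\Sph^2$ be polar coordinates on $\Sph^3$, and let $\eps\in(0,1)$. Let $g_\eps:\Sph^3\to\Sph^3$ be the identity for $r\ge\eps$, and set $g_\eps(r,\sigma):=(\pi-(\pi-\eps)r/\eps,\sigma)$ for $r<\eps$. Since $|\nabla g_\eps|\le C/\eps$ in $\{r<\eps\}$, we have $\int_{\Sph^3}|\nabla g_\eps|^3\le C$. The map $g_\eps$ omits an open set, so it has a Lipschitz extension $g_\eps:\overline B_1\to\Sph^3$. Put
\[
u_\eps(x):=\mathfrak h\Big(g_\eps\Big(\frac x{\max\{|x|,\delta\}}\Big)\Big).
\]
Then $\int_{B_R}|\nabla u_\eps|^3\le CR+C_\eps\delta$, and we choose $\delta\le\eps$ with $C_\eps\delta\le1$. The minors of order one and two are bounded in $L^{3/2}(B_R)$, and those of order three vanish. Since $|\{u_\eps\ne u\}\cap B_R|\to0$, the maps and their minors converge in measure, hence weakly in $L^{3/2}$.
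\end{proof}

\subsection{Failure of strong approximation}

\begin{Theorem}\label{thm:nostrong}
No sequence $u_k\in C^\infty(\overline B_2;\R^3)$ converges to $u$ strongly in $\A^{3/2}(B_2;\R^3)$.
\end{Theorem}

\begin{proof}
Suppose that such a sequence exists. We shall pull back an extension of the area form of $\Sph^2$ by $u_k$, and correct it to a closed form by filling the level curves of $u_k$. The main point is that the correction does not affect the Hopf invariant in the limit. Constants do not depend on $k$.

\smallskip
{\it Step 1.} Selection of the level curves.
Set $\rho_k:=(1+|M_2(\nabla u_k)|)1_{B_2}$ and
\[
w_k(z):=\Big(\sup_{r>0}\fint_{B_r(z)}\rho_k\,dx\Big)^{1/2}.
\]
Then $w_k\ge1$ in $B_2$, and $\|w_k\|_{L^3}\le C$ by the maximal theorem in $L^{3/2}$. Since $M_3(\nabla u_k)\to0$ in $L^{3/2}$, the coarea formula and H\"older's inequality give
\begin{equation}\label{eq:tau}
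\tau_k:=\int_{\R^3}\int_{B_2\cap u_k^{-1}(a)}w_k\,d\Hone\,da=\int_{B_2}w_k|M_3(\nabla u_k)|\,dx\to0 .
\end{equation}
Let $E:=\{a\in\R^3:|a|<1/2\}$, and let $E_k$ be the set of regular values $a\in E$ of $u_k$ such that
\begin{equation}\label{eq:short}
\int_{B_2\cap u_k^{-1}(a)}w_k\,d\Hone\le1 .
\end{equation}
By Sard's theorem and \eqref{eq:tau}, $|E\setminus E_k|\to0$, so we may assume $|E_k|\ge|E|/2$. For $a\in E_k$, the set $B_2\cap u_k^{-1}(a)$ is a smooth one-dimensional manifold of length at most $1$. Its noncompact components reach $\partial B_2$, hence do not meet $B_1$. We denote by $\mathcal L_k(a)$ the family of its compact components, which are closed curves.

\smallskip
{\it Step 2.} The pulled back forms.
Let $\omega_a$ be the pullback of the normalized area form of $\Sph^2$ under $y\mapsto(y-a)/|y-a|$. Then $|\omega_a(y)|\le C|y-a|^{-2}$, and $d\omega_a$ is the Dirac mass at $a$. We have $\int_Z|y-a|^{-2}da\le C|Z|^{1/3}$ for every measurable $Z\subset\R^3$. Hence the bounded continuous forms $\fint_{E_k}\omega_a\,da$ converge uniformly to $\fint_E\omega_a\,da$. By the mean value property, this limit equals $\omega_0$ at the points of $\Sph^2$. Set
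\[
F_k:=u_k^*\Big(\fint_{E_k}\omega_a\,da\Big).
\]
There are no nonzero $4$-forms on $\R^3$, and $M_2(\nabla u_k)\to M_2(\nabla u)$ strongly in $L^{3/2}$. Therefore
\begin{equation}\label{eq:F}
F_k\wedge F_k=0,\qquad|F_k|\le C\rho_k,\qquad F_k\to u^*\omega_0\ \text{ in }L^{3/2}(B_2).
\end{equation}
For $a\in E_k$, the map $u_k$ is a submersion near $u_k^{-1}(a)$. So $d(u_k^*\omega_a)$ is the integration over this level set, suitably oriented. Averaging in $a$, for every smooth $1$-form $\alpha$ with compact support in $B_1$ we obtain
\begin{equation}\label{eq:dF}
\int F_k\wedge d\alpha=\fint_{E_k}\sum_{\Gamma\in\mathcal L_k(a)}\int_\Gamma\alpha\ da .
\end{equation}

{\it Step 3.} The correction.
Let $\Gamma\in\mathcal L_k(a)$ have length $\ell=\ell(\Gamma)$ and barycenter $c$. Let $S_\Gamma$ be the average over $b\in B_\ell(c)$ of the oriented cones with vertex $b$ and boundary $\Gamma$. Thus $S_\Gamma(d\alpha)=\int_\Gamma\alpha$. For a test $2$-form $\beta$, polar coordinates centered at $z$ give
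\begin{align*}
|S_\Gamma(\beta)|&\le\int_\Gamma\fint_{B_\ell(c)}\int_0^1|\beta(z+t(b-z))|\,|b-z|\,dt\,db\,d\Hone(z)\\
&\le C\int_\Gamma\int_{B_{2\ell}(z)}\frac{|\beta(x)|}{|x-z|^3}\,dx\,d\Hone(z).
\end{align*}
Compact regular level curves persist and vary smoothly under small changes of $a$, so the following average is well defined. We define a $2$-form $R_k$ on $\R^4$ by
\[
\int R_k\wedge\beta=\fint_{E_k}\sum_{\Gamma\in\mathcal L_k(a)}S_\Gamma(\beta)\,da .
\]
By \eqref{eq:dF}, $G_k:=F_k-R_k$ is closed in $B_1$ in the sense of distributions. The estimate for $S_\Gamma$ and the coarea formula show that, for a.e.\ $x$,
\begin{equation}\label{eq:R}
\begin{split}
|R_k(x)|&\le C\int_{E_k}\sum_{\Gamma\in\mathcal L_k(a)}\int_{\Gamma\cap B_{2\ell(\Gamma)}(x)}\frac{d\Hone(z)}{|x-z|^3}\,da\\
&\le C\int_{B_2}\frac{|M_3(\nabla u_k(z))|}{|x-z|^3}\,dz .
\end{split}
\end{equation}
In particular each $R_k$ is bounded. By the Hardy--Littlewood--Sobolev inequality,
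\begin{equation}\label{eq:Rsmall}
\|R_k\|_{L^{12/5}}\le C\|M_3(\nabla u_k)\|_{L^{3/2}}\to0 .
\end{equation}

{\it Step 4.} We claim that
\begin{equation}\label{eq:key}
\int\rho_k|R_k|\,dx\le C\tau_k .
\end{equation}
The exponent in \eqref{eq:Rsmall} is too small to estimate this integral by H\"older's inequality. We use instead \eqref{eq:short}, together with Hedberg's way of splitting a potential \cite{He}.

Let $a\in E_k$, $\Gamma\in\mathcal L_k(a)$, $z\in\Gamma$ and $0<r\le2\ell(\Gamma)$. Set $m(r):=\int_{B_r(z)}\rho_k$. The curve $\Gamma$ contains an arc of length $r/2$ starting at $z$. For $z'$ on this arc, $B_r(z)\subset B_{2r}(z')$, and so $m(r)^{1/2}\le Cr^2w_k(z')$. Integrating along the arc and using \eqref{eq:short}, we find $m(r)\le Cr^2$. We also have $m(r)\le Cr^4w_k(z)^2$, by the definition of $w_k$. With $r_i:=2^{1-i}\ell(\Gamma)$, it follows that
\[
\int_{B_{2\ell(\Gamma)}(z)}\frac{\rho_k(x)}{|x-z|^3}\,dx\le8\sum_{i\ge0}\frac{m(r_i)}{r_i^3}\le C\sum_{i\ge0}\min\Big\{\frac1{r_i},\,r_iw_k(z)^2\Big\}\le Cw_k(z).
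\]
Multiply the first inequality in \eqref{eq:R} by $\rho_k(x)$ and integrate. Fubini's theorem and the last estimate give \eqref{eq:key}.

\smallskip
{\it Step 5.} Conclusion.
By \eqref{eq:tau}, \eqref{eq:F}, \eqref{eq:Rsmall} and \eqref{eq:key},
\[
G_k\to u^*\omega_0\ \text{ in }L^{3/2}(B_1),\qquad\int_{B_1}|G_k\wedge G_k|\le C\int_{B_1}\rho_k|R_k|+|R_k|^2\,dx\to0 .
\]
Each $G_k$ is bounded. Mollifying at a small scale depending on $k$, we obtain smooth closed forms on $B_{1/2}$, still called $G_k$, with the same two properties there. By Fubini's theorem there are $r\in(0,1/2)$ and a subsequence such that $G_k\to u^*\omega_0$ in $L^{3/2}(\partial B_r)$. By Section \ref{sub:hopf}, $|H(G_k|_{\partial B_r})|\to1$. On the other hand $G_k$ is exact in $B_{1/2}$, and Stokes' theorem gives
\[
H(G_k|_{\partial B_r})=\int_{B_r}G_k\wedge G_k\to0 .
\]
This contradiction proves the theorem.
\end{proof}

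Adding dummy variables now completes the proof of Theorem \ref{thm:main}.

\begin{Corollary}\label{cor:final}
If $n\ge4$, $N\ge3$ and $\Omega\subset\R^n$ is a nonempty bounded open set, then
\[
\CART^{3/2}(\Omega;\R^N)\ne\Cart^{3/2}(\Omega;\R^N).
\]
\end{Corollary}

\begin{proof}
We may assume $0\in\Omega$. Write $x=(x',x'')\in\R^4\times\R^{n-4}$ and set $U(x):=(u(x'),0)\in\R^N$. The Lipschitz maps $(u_\eps(x'),0)$ of Lemma \ref{lem:weak} belong to $\CART^{3/2}$, by mollification, and converge weakly to $U$. Hence $U\in\Cart^{3/2}$.

Suppose that $U\in\CART^{3/2}$. Mollifying the approximating maps, we obtain smooth maps converging strongly to $U$ in a neighbourhood of the origin. By Fubini's theorem, along a subsequence their first three components converge strongly to $u$ on some slice $B_r\times\{x''\}$ whose closure lies in that neighbourhood. Since $u$ is invariant under dilations, this contradicts Theorem \ref{thm:nostrong}.
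\end{proof}

\end{document}
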